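# The K-theory of Hei ⋊ ℤ/4 from a square prism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lück's integral computation of the topological K-theory of $C_r^*(\mathrm{Hei}\rtimes\mathbb Z/4)$, including his explicit maps. Apart from the Baum–Connes isomorphism, which already enters the statement, the proof uses a square prism, the exact sequence of one pair of spaces, and the one-dimensional representations of the group. We also recover the Whitehead groups, the L-groups with 2 inverted, and the group homology.

## 0 Introduction

This note concerns a question of Phillips, answered by Lück in [7]: what is the topological K-theory of the reduced $C^*$-algebra of $G=\mathrm{Hei}\rtimes\mathbb Z/4$? Here $\mathrm{Hei}=\langle u,v,z\mid [u,v]=z,\ z\text{ central}\rangle$ is the *discrete Heisenberg group*, and the generator $t$ of $\mathbb Z/4$ acts by
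$$tut^{-1}=v,\qquad tvt^{-1}=u^{-1},\qquad tzt^{-1}=z.$$
Lück's answer [7, Theorem 2.6], which we reprove as Theorem 2.4, is an isomorphism
$$K_0(\mathrm{pt})\oplus\widetilde R_{\mathbb C}(\mathbb Z/4)\oplus\widetilde R_{\mathbb C}(\mathbb Z/2)\xrightarrow{\ \cong\ }K_0(C_r^*(G))$$
together with an exact sequence
$$0\to\widetilde R_{\mathbb C}(\mathbb Z/4)\oplus\widetilde R_{\mathbb C}(\mathbb Z/2)\to K_1(C_r^*(G))\to\widetilde K_1(S^3)\to0 .$$
The group $\widetilde R_{\mathbb C}(F)$ is the kernel of the map $V\mapsto\dim(\mathbb C\otimes_{\mathbb CF}V)$ on the representation ring. The sphere is the orbit space of the classifying space $\underline EG$ for proper actions.

We keep Lück's idea of comparing $\underline EG$ with its orbit space, and we use his elements $t$, $ut^2$ and $ut$. Each of the three steps of his proof is replaced.

- **The comparison sequence.** In [7] one lists the finite subgroups of $\mathbb Z^2\rtimes\mathbb Z/4$ up to conjugacy, builds $\underline EG$ from $EG$ by pushouts, and splices two Mayer–Vietoris sequences involving $BG$. We use the pair formed by $\mathbb R^3$ and two orbits of lines.
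- **The sphere.** In [7, Lemma 2.4] it is recognized by computing the isotropy of an $S^1\times\mathbb Z/4$-action, applying the slice theorem, determining the base and the fundamental group of a Seifert fibration, and quoting results on Seifert manifolds. We exhibit the orbit space directly as the join of two circles. No theorem on 3-manifolds is needed.
- **The boundary maps.** In [7] they vanish by a rational comparison with $K_*(BG)$, which rests on [9, Lemma 2.8]. We evaluate four characters of $G$ on four projections.

Comparison along the singular set is a known device. It is used for Bredon homology by Mislin [10, Lemma 3.21] and Rahm [12], and Nishikawa and Petrosyan [11] use a similar ladder of exact sequences for Dehn fillings. Lafont, Ortiz and Sánchez-García [6] compute the ranks of the K-groups of 3-orbifold groups from a fundamental polyhedron, also in Nil geometry. Their method is rational, so it does not give the integral statement.

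The main theorem is proved in Sections 1 and 2. Sections 3 and 4 derive the other three computations displayed in the introduction of [7]. The integral L-groups with their UNil-terms are not treated.

## 1 Topological K-theory

We use two standard facts, for which we refer to [8], in particular Section 6.5.

**(A)** Equivariant K-homology $K_*^G$ is a $G$-homology theory on proper $G$-CW-pairs. A homomorphism $\alpha\colon\Gamma\to G$ gives natural induction maps $K_n^\Gamma(X,Y)\to K_n^G(G\times_\alpha X,G\times_\alpha Y)$. They respect boundary maps and composition, and they are bijective if $\ker\alpha$ acts freely on $X$.

**(B)** For countable amenable groups the reduced and maximal $C^*$-algebras agree, so $C_r^*$ is functorial for all homomorphisms. For these groups the assembly map $\mathrm{asmb}\colon K_n^G(\underline EG)\to K_n(C_r^*(G))$ is natural in $G$, and it is bijective by Higson and Kasparov [4].

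Write $\mathrm{ind}$ for induction along $G\to\{1\}$. For countable amenable $G$ put
$$c_n=\mathrm{ind}\circ\mathrm{asmb}^{-1}\colon K_n(C_r^*(G))\to K_n(G\backslash\underline EG).$$
This map is natural in $G$, and it is bijective if $G$ is torsionfree.

**Lemma 1.1.** *Let $(X,Y)$ be a proper $G$-CW-pair such that $G$ acts freely on $X-Y$. Suppose that $\mathrm{ind}\colon K_n^G(Y)\to K_n(G\backslash Y)$ is surjective for all $n$, with kernel $N_n$. Then there is an exact sequence*
$$\cdots\to N_n\to K_n^G(X)\xrightarrow{\ \mathrm{ind}\ }K_n(G\backslash X)\to N_{n-1}\to\cdots,$$
*in which $N_n\to K_n^G(X)$ is induced by the inclusion of $Y$.*

*Proof.* Induction maps the exact sequence of $(X,Y)$ to that of $(G\backslash X,G\backslash Y)$. It is bijective for a free cell $G\times(D^k,S^{k-1})$ by (A). By excision and the Five Lemma, applied skeleton by skeleton, it is therefore bijective on the relative groups. A ladder of exact sequences in which every third map is bijective yields an exact sequence [1], in this case
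$$\cdots\to K_n^G(Y)\to K_n^G(X)\oplus K_n(G\backslash Y)\to K_n(G\backslash X)\to K_{n-1}^G(Y)\to\cdots.$$
The asserted sequence is a subcomplex of this one. The quotient complex consists of the isomorphisms $K_n^G(Y)/N_n\to K_n(G\backslash Y)$, so it is exact. Hence the subcomplex is exact. ∎

Let $F$ be a finite abelian group and $\langle z\rangle$ an infinite cyclic group. The non-trivial characters of $F$ form a basis of $\widetilde R_{\mathbb C}(F)$. Let $e_\chi=|F|^{-1}\sum_{f\in F}\overline{\chi(f)}f$ be the projection belonging to a character $\chi$. Define
$$c_n'\colon\widetilde R_{\mathbb C}(F)\to K_n(C_r^*(F\times\langle z\rangle)),\qquad c_0'(\chi)=[e_\chi],\quad c_1'(\chi)=[e_\chi z+1-e_\chi].$$
The line $\mathbb R$, with $F$ acting trivially and $z$ by unit translation, is a model for $\underline E(F\times\langle z\rangle)$. Its orbit space is $S^1$.

**Lemma 1.2.** *For $n=0,1$ the following sequence is exact:*
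$$0\to\widetilde R_{\mathbb C}(F)\xrightarrow{c_n'}K_n(C_r^*(F\times\langle z\rangle))\xrightarrow{c_n}K_n(S^1)\to0 .$$

*Proof.* The algebra is the direct sum of the ideals $e_\chi C_r^*(\langle z\rangle)\cong C(S^1)$. The two K-groups of each ideal are infinite cyclic, generated by the classes above. The projection $F\times\langle z\rangle\to\langle z\rangle$ induces the projection onto the ideal of the trivial character, and it induces the identity on $S^1$. The claim follows because $c_n$ is natural and is bijective for $\langle z\rangle$. ∎

## 2 The extension of the Heisenberg group by ℤ/4

From now on $G=\mathrm{Hei}\rtimes\mathbb Z/4$. This group is solvable, hence amenable. It acts on $X=\mathbb R^3$ by the affine maps
$$\begin{aligned}u(x,y,s)&=(x+1,\,y,\,s+y/2),&\qquad z(x,y,s)&=(x,\,y,\,s+1),\\ v(x,y,s)&=(x,\,y+1,\,s-x/2),& t(x,y,s)&=(-y,\,x,\,s).\end{aligned}$$
This is the usual action on the real Heisenberg group, written in exponential coordinates. Put $b=ut^2$ and $r=ut$. Then $b^2=uu^{-1}=1$ and $r^4=uvu^{-1}v^{-1}=z$, and
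$$b(x,y,s)=(1-x,\,-y,\,s-y/2),\qquad r(x,y,s)=(1-y,\,x,\,s+x/2).$$
With indices chosen to match [7], let $F_0=\langle t\rangle\cong\mathbb Z/4$, $F_2=\langle b\rangle\cong\mathbb Z/2$ and $G_i=F_i\times\langle z\rangle$.

On the $(x,y)$-plane, $G/\langle z\rangle$ acts as the group of orientation preserving symmetries of the tiling by unit squares. It is transitive on vertices, on edges and on squares. The stabilizer of each of these is generated by a rotation about its centre. So the stabilizers in $G$ are as follows.
$$\begin{array}{l|l}\text{the vertex }(0,0)&\langle t,z\rangle=G_0\\ \text{the edge }[0,1]\times\{0\}&\langle b,z\rangle=G_2\\ \text{the square }P=[0,1]^2&\langle r,z\rangle=\langle r\rangle\end{array}\tag{2.1}$$

**Lemma 2.2.** *The space $X$ is a model for $\underline EG$. The points with non-trivial isotropy form the subcomplex*
$$Y=(G\times_{G_0}\mathbb R)\sqcup(G\times_{G_2}\mathbb R),$$
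*where the two lines are the vertical lines over $(0,0)$ and $(\frac12,0)$.*

*Proof.* The action is proper because $G/\langle z\rangle$ acts properly on the plane and $\langle z\rangle$ acts properly on $X$. Like every smooth proper action it has a $G$-CW-structure [5]. A finite subgroup fixes the barycentre of any of its orbits. Its fixed set is thus a non-empty affine subspace, and is contractible.

An element fixing $(x,y,s)$ stabilizes the open cell of the tiling which contains $(x,y)$. So it suffices to inspect (2.1). Over the vertex the isotropy group is $F_0$. Over the open edge $b$ acts by $(x,0,s)\mapsto(1-x,0,s)$, so the isotropy group is $F_2$ for $x=\frac12$ and trivial otherwise. Finally, $\langle r\rangle$ acts freely because $r^4=z$. ∎

**Lemma 2.3.** *The space $G\backslash X$ is homeomorphic to $S^3$.*

*Proof.* The function $h=4s+x-y$ satisfies $h\circ r=h+1$. In the coordinates $(x,y,h)$, therefore, $r$ turns $P$ through a right angle and adds 1 to $h$. View $P$ as the cone on $\partial P$ with apex at its centre. This identifies $V=\langle r\rangle\backslash(P\times\mathbb R)$ with the mapping cylinder of
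$$h\colon T\to\mathbb R/\mathbb Z,\qquad T=\langle r\rangle\backslash(\partial P\times\mathbb R).$$

The element $r$ permutes the four walls of the prism $P\times\mathbb R$ cyclically, with $r^4=z$ and $r(0,0,s)=(1,0,s)$. Hence the wall $y=0$ gives coordinates $(x,s)\in(\mathbb R/\mathbb Z)^2$ on $T$. In these coordinates $h=x+4s$.

The compact space $V$ maps onto the Hausdorff space $G\backslash X$. By (2.1), the only further identification is the fold $(x,s)\sim(-x,s)$ of $T$, which comes from $b$. Thus $G\backslash X$ is obtained from $T\times[0,1]$ by folding the end $T\times\{0\}$ and collapsing the end $T\times\{1\}$ along $x+4s$.

The image of $T\times[0,\frac12]$ is $D\times\mathbb R/\mathbb Z$, where $D$ is an annulus with one boundary circle folded onto an interval. This $D$ is a disc bounded by the other circle: the map $\zeta\mapsto\zeta+\zeta^{-1}$ makes exactly this identification on $1\le|\zeta|\le2$, and its image is a filled ellipse. A disc is the cone on its boundary, so this half is the mapping cylinder of $s\colon T\to\mathbb R/\mathbb Z$.

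Consequently $G\backslash X$ is the double mapping cylinder of
$$\mathbb R/\mathbb Z\xleftarrow{\ s\ }T\xrightarrow{\ x+4s\ }\mathbb R/\mathbb Z .$$
Since $(s,x+4s)\colon T\to(\mathbb R/\mathbb Z)^2$ is a homeomorphism, this is the join $S^1*S^1=S^3$. ∎

Let $c[i]_n'\colon\widetilde R_{\mathbb C}(F_i)\to K_n(C_r^*(G))$ be $c_n'$ followed by the map induced by $G_i\subseteq G$. Let $j_0\colon K_0(\mathrm{pt})\to K_0(C_r^*(G))$ be induced by $\{1\}\subseteq G$. Together with $c_1$, these are the maps of [7, Theorem 2.6].

**Theorem 2.4 (Lück).** *The map*
$$j_0\oplus c[0]_0'\oplus c[2]_0'\colon K_0(\mathrm{pt})\oplus\widetilde R_{\mathbb C}(\mathbb Z/4)\oplus\widetilde R_{\mathbb C}(\mathbb Z/2)\to K_0(C_r^*(G))$$
*is bijective, and the sequence*
$$0\to\widetilde R_{\mathbb C}(\mathbb Z/4)\oplus\widetilde R_{\mathbb C}(\mathbb Z/2)\xrightarrow{c[0]_1'\oplus c[2]_1'}K_1(C_r^*(G))\xrightarrow{c_1}\widetilde K_1(S^3)\to0$$
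*is split exact. Hence $K_n(C_r^*(G))\cong\mathbb Z^5$ for every $n$.*

*Proof.* Put $N=\widetilde R_{\mathbb C}(F_0)\oplus\widetilde R_{\mathbb C}(F_2)\cong\mathbb Z^4$ and $\iota_n=c[0]_n'\oplus c[2]_n'$. By (A), (B) and Lemma 2.2 we have
$$K_n^G(Y)=K_n(C_r^*(G_0))\oplus K_n(C_r^*(G_2)).$$
Lemma 1.2 shows that Lemma 1.1 applies to $(X,Y)$ with $N_n=N$. With Lemma 2.3 and Bott periodicity we obtain the exact sequence
$$\begin{array}{ccccc}N&\xrightarrow{\ \iota_0\ }&K_0(C_r^*(G))&\xrightarrow{\ c_0\ }&K_0(S^3)\\ \uparrow&&&&\downarrow\\ K_1(S^3)&\xleftarrow{\ c_1\ }&K_1(C_r^*(G))&\xleftarrow{\ \iota_1\ }&N.\end{array}$$

By naturality, $c_0\circ j_0$ is the isomorphism $K_0(\mathrm{pt})\to K_0(S^3)$. So the right vertical map is zero and $j_0$ splits $c_0$.

For the left vertical map we show that $\iota_0$ is injective. Let $\alpha,\beta$ be complex numbers with $\alpha^4=\beta^2=1$. The assignment
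$$t\mapsto\alpha,\qquad u,v\mapsto\alpha^2\beta,\qquad z\mapsto1$$
respects the relations of $G$ and sends $b$ to $\beta$. Thus every character $\chi$ of one of the groups $F_0,F_2$ extends to a character of $G$ which is trivial on the other. By amenability this extension defines a $*$-homomorphism $\hat\chi\colon C_r^*(G)\to\mathbb C$. As $\chi$ and $\psi$ run through the four basis elements of $N$, orthogonality of characters gives
$$\hat\chi(e_\psi)=\delta_{\chi\psi}.$$
Hence the classes $\iota_0(\psi)=[e_\psi]$ are linearly independent.

Both vertical maps therefore vanish. Since $K_1(S^3)=\widetilde K_1(S^3)\cong\mathbb Z$, the theorem follows. ∎

**Remark 2.5.** Lemma 1.1 holds for every equivariant homology theory $\mathcal H$ satisfying (A). For such a theory
$$\mathcal H_n^{G_i}(\mathbb R)\cong\mathcal H_n^{F_i}(S^1)\cong\mathcal H_n^{F_i}(\mathrm{pt})\oplus\mathcal H_{n-1}^{F_i}(\mathrm{pt}),$$
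compatibly with induction to the trivial group. The map $\mathcal H_n^{F_i}(\mathrm{pt})\to\mathcal H_n(\mathrm{pt})$ has a section coming from $\{1\}\subseteq F_i$. Denoting its kernel by $\widetilde{\mathcal H}_n^{F_i}$, we get an exact sequence
$$\cdots\to\mathcal H_{n+1}(S^3)\to N_n\to\mathcal H_n^G(X)\to\mathcal H_n(S^3)\to\cdots,\qquad N_n=\bigoplus_{i=0,2}\big(\widetilde{\mathcal H}_n^{F_i}\oplus\widetilde{\mathcal H}_{n-1}^{F_i}\big).\tag{2.6}$$
For Borel homology $H_n(EG\times_G-)$ we have $\mathcal H_n^G(X)=H_n(G)$, $N_0=0$, and $N_n\cong\mathbb Z/4\oplus\mathbb Z/2$ for $n\ge1$.

## 3 Algebraic K- and L-theory

The arguments in this section are essentially those of [7], applied to our model. The Farrell–Jones assembly maps for the family of virtually cyclic subgroups are bijective for virtually poly-$\mathbb Z$ groups [2], and hence for $G$. Write $\mathbf K$ for the algebraic K-theory spectrum with coefficients in $\mathbb Z$, and $\mathrm{Wh}_n(G)$ for the relative group $H_n^G(EG\to\mathrm{pt};\mathbf K)$.

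**Theorem 3.1.** *The inclusions induce isomorphisms $\mathrm{Wh}_n(G_0)\oplus\mathrm{Wh}_n(G_2)\cong\mathrm{Wh}_n(G)$. This group is $NK_n(\mathbb Z[\mathbb Z/4])^2$ for $n=0,1$, and it is zero for $n\le-1$.*

*Proof.* The plane is a classifying space for the family of subgroups with finite image in $G/\langle z\rangle$, all of which are virtually cyclic. Any other virtually cyclic subgroup meets $\langle z\rangle$ trivially, so it embeds in $\mathbb Z^2\rtimes\mathbb Z/4$. Its rotations preserve an infinite cyclic group of translations, so it is isomorphic to $\mathbb Z$ or $D_\infty$. For these two groups, assembly from the finite subgroups is bijective [13]. The transitivity principle [9, Theorem 2.3] now gives $K_n(\mathbb ZG)=H_n^G(\mathbb R^2;\mathbf K)$.

So $\mathrm{Wh}_n(G)$ is the value on $\mathbb R^2$ of the $G$-homology theory $Z\mapsto H_n^G(EG\times Z\to Z;\mathbf K)$. Its value on $G/\Gamma$ is $\mathrm{Wh}_n(\Gamma)$, which is zero for $\Gamma\cong\mathbb Z$. By (2.1), only the orbits of $(0,0)$ and $(\frac12,0)$ contribute. This proves the first claim.

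The groups $\mathrm{Wh}_n(\mathbb Z/2\times\mathbb Z)$ and $\mathrm{Wh}_n(\mathbb Z/4)$ are zero for $n\le1$, and $\mathrm{Wh}_n(\mathbb Z/4\times\mathbb Z)$ is zero for $n\le-1$; see [9, proof of Theorem 3.2] and [3]. The Bass–Heller–Swan formula for $\mathbb Z/4\times\mathbb Z$ then gives the second claim. ∎

**Theorem 3.2.** *After inverting 2 there is a split exact sequence*
$$0\to L_n(\mathbb Z)\oplus\bigoplus_{i=0,2}\big(\widetilde L_n(\mathbb ZF_i)\oplus\widetilde L_{n-1}(\mathbb ZF_i)\big)\to L_n(\mathbb ZG)\to L_{n-3}(\mathbb Z)\to0 .$$

*Proof.* Let $\mathcal H$ be equivariant L-homology with 2 inverted. For this theory the finite subgroups suffice in the assembly map [8, Section 2.2], so $\mathcal H_n^G(X)=L_n(\mathbb ZG)[\frac12]$.

By (2.6) for Borel homology, $BG\to S^3$ is a $\mathbb Z[\frac12]$-homology equivalence. The Atiyah–Hirzebruch spectral sequence then shows that the composite $\mathcal H_n(BG)\to\mathcal H_n^G(X)\to\mathcal H_n(S^3)$ is bijective. Hence (2.6) breaks into split short exact sequences. Finally, $\mathcal H_n(S^3)=(L_n(\mathbb Z)\oplus L_{n-3}(\mathbb Z))[\frac12]$, and the first summand lifts through $\{1\}\subseteq G$. ∎

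## 4 Group homology

The relation $r^4=z$ replaces the spectral sequence calculations of [7, Section 5].

**Theorem 4.1.** *We have $H_2(G)\cong\mathbb Z/2$ and $H_3(G)\cong\mathbb Z\oplus\mathbb Z/4\oplus\mathbb Z/2$. For all other $n\ge1$ we have $H_n(G)\cong\mathbb Z/4\oplus\mathbb Z/2$.*

*Proof.* Sequence (2.6) settles the case $n\ne2,3$ and leaves
$$0\to N_3\to H_3(G)\to\mathbb Z\to N_2\to H_2(G)\to0 .$$
As $N_2$ is finite, $H_3(G)\cong N_3\oplus\mathbb Z$. As $N_2$ is not cyclic, $H_2(G)\neq0$.

For $g\in G$ let $\tau(g)\in H_2(G)$ be the image of the cross product $[g]\times[z]$ under the multiplication homomorphism $G\times\langle z\rangle\to G$. Then $\tau$ is a homomorphism. By the Künneth formula, $\tau(t)$ and $\tau(b)$ generate the image of $N_2=H_2(G_0)\oplus H_2(G_2)$, which is all of $H_2(G)$.

The class $\tau(r)$ comes from $H_2(\langle r\rangle)=0$. Since $b=rt$, we get $\tau(t)=\tau(b)$. So $H_2(G)$ is generated by $\tau(b)$, and $2\tau(b)=\tau(b^2)=0$. ∎
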